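\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\FPdim}{FPdim}

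\title[A Short Proof of Rank-Finiteness]{A Short Proof of Rank-Finiteness for Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bruillard, Ng, Rowell and Wang that the
modular categories of a given rank fall into finitely many equivalence classes.
The original proof reduces the theorem to an $\mcS$-unit equation by means of
Frobenius--Schur indicators, the congruence subgroup theorem and Galois
symmetry. We obtain the whole reduction from one identity, proved by drawing a
torus link as a closed braid in two ways.
\end{abstract}

\maketitle

\section{Introduction}

Modular categories are the algebraic input for the Reshetikhin--Turaev
invariants of links and $3$-manifolds, and they arise from quantum groups and
rational conformal field theory \cite{Tu,BK}. They also describe systems of
anyons, which is one reason for classifying them by their \textbf{rank}, the
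number of isomorphism classes of simple objects \cite{RSW}. Each simple object
$V_i$ has a quantum dimension $d_i$ and a twist $\theta_i$. We write
$D^2=\sum_i d_i^2$, and $N$ for the order of the matrix
$T=(\delta_{ij}\theta_i)$.

The following result was conjectured by Wang in 2003 and proved by Bruillard,
Ng, Rowell and Wang \cite{BNRW}. Our purpose is to give a simpler proof.

\begin{mainthm}
For every $r\ge1$, the modular categories over $\BC$ of rank $r$ fall into
finitely many ribbon equivalence classes.
\end{mainthm}

The strategy of \cite{BNRW}, modeled on Landau's argument for finite groups
\cite{La}, is to treat $\sum_i d_i^2/D^2=1$ as an $\mcS$-unit equation.
Evertse's theorem then leaves finitely many possible fusion rules, and Ocneanu
rigidity leaves finitely many categories. We keep this last step, with both of
these general theorems. The work specific to modular categories lies in showing
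that the number field and the set $\mcS$ depend only on $r$. It consists of
three facts:
\begin{enumerate}
\item[(A)] every $d_i$ lies in $\BZ[e^{2\pi i/N}]$;
\item[(B)] every prime ideal dividing $D^2$ divides $N$;
\item[(C)] $N$ is bounded in terms of $r$.
\end{enumerate}
In \cite{BNRW}, (A) is quoted from the theory of Frobenius--Schur indicators
\cite{NS1}. Fact (B), the difficult half of the Cauchy theorem, is the principal
technical result of that paper. Its proof uses indicators, linear lifts of the
projective representation of $\mathrm{SL}(2,\BZ)$, and the Galois symmetry
theorem \cite{DLN}, which rests on the congruence subgroup theorem \cite{NS2}.
Fact (C) also comes from Galois symmetry, through \cite{DLN} or \cite{Ba2}. We
know of no other proof of rank-finiteness; the extension in \cite{JMNR} takes the
modular case as input.

The idea of the present proof is to compute the traces of the braid that rotates
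$n$ strands. The closure of this braid, together with its axis, is the $(2,2n)$
torus link. Hence the traces depend on $n$ only through $T^n$. Each of the three
facts then follows in a few lines from a choice of $n$:
\begin{center}
\begin{tabular}{ll}
(A) & $n=N$;\\
(B) & $n\equiv 1 \pmod N$ a power of a prime $p\nmid N$;\\
(C) & $n=m^{r!}$ with $m$ prime to $N$.
\end{tabular}
\end{center}
The argument uses no representation of $\mathrm{SL}(2,\BZ)$, no Gauss sum, no
Drinfeld center and no result about indicators.

Several of the ingredients are old. The trace formula is a case of the formulas
for generalized Frobenius--Schur indicators: see Bantay \cite{Ba1} for $n=2$, and
Ng and Schauenburg \cite{NS1,NS2} and Barter, Jones and Tucker \cite{BJT} in
general. We include a direct proof. The deduction of (A) is that of \cite{NS1}.
Comparing the trace of a rotation with a dimension modulo $p$, and applying this
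to a power of the regular element of the Grothendieck ring, is the method of
Kashina, Sommerh\"auser and Zhu \cite{KSZ} as developed in \cite{NS1,BNRW}. The
Galois action on the characters of the fusion ring is due to de Boer and Goeree
\cite{dBG}, and Bantay \cite{Ba2} bounded $N$ by passing to powers of Galois
automorphisms that fix all these characters. Coste and Gannon \cite{CG} had
earlier used the case $n=2$ of the trace formula to constrain $T$.

Our contribution is the choice of $n$ in (B) and (C), which we have not found in
the literature. For (B), the argument of \cite{BNRW} takes $n=p$, and needs
Galois symmetry to recognize the resulting sum of traces as an algebraic unit.
For our values of $n$ the traces can be read off from the case of a single
strand.

Section \ref{s:modular} recalls the textbook facts we need and proves the trace
formula. Section \ref{s:main} deduces (A), (B), (C) and rank-finiteness, and then
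recovers the full Cauchy theorem. Section \ref{s:future} comments on bounds.

\section{Modular Categories}\label{s:modular}

All categories are over $\BC$, and no unitarity is assumed. We suppress
associativity isomorphisms and put $\zeta_n=e^{2\pi i/n}$. The material of the
first two subsections is standard; see \cite[Ch.~2--3]{BK} and
\cite[Ch.~3 and 8]{EGNO}.

\subsection{Basic Definitions}

Let $\CC$ be a ribbon fusion category with braiding $c$, twist $\theta$ and
pivotal trace $\ptr$, so that
\begin{equation}\label{e:twist}
\theta_{V\ot W}=(\theta_V\ot\theta_W)\,c_{W,V}\,c_{V,W}.
\end{equation}
Let $V_0=\one,V_1,\dots,V_{r-1}$ represent the simple objects. The twist acts on
$V_i$ by a scalar $\theta_i$, with $\theta_0=1$. Put
\[
d_i=\ptr(\id_{V_i}),\qquad N_{ij}^k=\dim\Hom(V_k,V_i\ot V_j),\qquad
S_{ij}=\ptr(c_{V_j,V_i}\,c_{V_i,V_j}).
\]
Then $S_{0i}=d_i$. The category is \textbf{modular} if the symmetric matrix $S$
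is invertible, which we assume from now on. (The $S$-matrix of \cite{BNRW}
differs from ours by the duality permutation $i\mapsto i^*$ of the rows.)

The pivotal trace of a colored braid depends only on the isotopy class of its
closure, as a colored oriented link with the blackboard framing. Increasing by one
the framing of a component colored $V_i$ multiplies this invariant by $\theta_i$
\cite[Ch.~I]{Tu}.

\subsection{Basic Invariants}\label{ss:invariants}

By Vafa's theorem the $\theta_i$ are roots of unity, so $N=\ord(T)$ is finite.
The numbers $d_i=d_{i^*}$ are real and nonzero.

The Grothendieck ring $K_0(\CC)$ is the commutative ring with $\BZ$-basis
$x_0=1,x_1,\dots,x_{r-1}$ and product $x_ix_j=\sum_kN_{ij}^kx_k$. There are
exactly $r$ ring homomorphisms $K_0(\CC)\to\BC$, namely
\[
\phi_a(x_i)=S_{ia}/d_a\qquad(0\le a<r).
\]
Their values are algebraic integers, and $\phi_0(x_i)=d_i$. One of them is the
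Frobenius--Perron dimension, which satisfies $\FPdim(x_i)\ge1$. Since $S/D$ is
unitary,
\begin{equation}\label{e:codegree}
f_a:=\sum_i|\phi_a(x_i)|^2=\frac{D^2}{d_a^2}.
\end{equation}

\subsection{Traces of Rotations}

Fix a label $i$ and an integer $n\ge1$, and write $V=V_i$. The automorphism
$b=c_{V,V^{\ot(n-1)}}$ of $V^{\ot n}$ is the positive braid that carries one
strand across the other $n-1$. If the strands are placed at the vertices of a
regular $n$-gon, this braid is the rotation through $2\pi/n$. Define $t_n(i,k)$
to be the ordinary trace of the linear operator
\[
\Hom(V_k,V^{\ot n})\longrightarrow\Hom(V_k,V^{\ot n}),\qquad
g\longmapsto\theta_i\,b\circ g.
\]
For $n=1$ we have $b=\id$, so $t_1(i,k)=\theta_i\delta_{ik}$.

\begin{lemma}\label{l:roots}
The number $t_n(i,k)$ is a sum of $\dim\Hom(V_k,V_i^{\ot n})$ terms, each an
$n$-th root of $\theta_k$.
\end{lemma}

\begin{proof}
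The braid $b^n$ is the full twist, so $(\theta_ib)^n=\theta_{V^{\ot n}}$ by
\eqref{e:twist}. By naturality, $\theta_{V^{\ot n}}\circ g=\theta_k\,g$ for
$g\in\Hom(V_k,V^{\ot n})$. Thus every eigenvalue of the operator is an $n$-th
root of $\theta_k$.
\end{proof}

\begin{prop}[Trace Formula]\label{p:trace}
For all labels $i,a$ and all $n\ge1$,
\begin{equation}\label{e:trace}
\sum_k t_n(i,k)\,S_{ka}=\theta_a^{-n}\sum_kN_{ia}^k\,d_k\,\theta_k^{\,n}.
\end{equation}
\end{prop}

\begin{proof}
In the sphere $\{(z,w)\in\BC^2:|z|^2+|w|^2=2\}$ consider the oriented link with
components
\[
L_1=\{(u^n,u):|u|=1\},\qquad L_2=\{(0,\sqrt2\,u):|u|=1\},
\]
colored by $V=V_i$ and $V_a$ respectively. We describe it in two ways.

The discs on which $\arg w$ is constant have coordinate $z$. Each meets the link
in the two points $z=w^n$ and $z=0$, and the first circles the second $n$ times as
$\arg w$ increases by $2\pi$. So the link is the closure of the two-strand braid
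$(c_{V_a,V}\,c_{V,V_a})^n$, and its linking number is $n$.

The discs on which $\arg z$ is constant have coordinate $w$ and boundary $L_2$.
Each meets $L_1$ in the $n$ solutions of $w^n=z$, which rotate through $2\pi/n$ as
$\arg z$ increases by $2\pi$. So $L_1$ is the closure of $b$, and $L_2$ is its
axis, linking each strand positively. The crossings have the same sign in the two
descriptions because $(z,w)\mapsto(w,z)$ preserves the orientation of the sphere.

The blackboard framing of $L_1$ is $0$ in the first description and $n-1$ in the
second, while that of $L_2$ is $0$ in both. Therefore
\[
\ptr\bigl((b\ot\id_{V_a})\,c_{V_a,V^{\ot n}}\,c_{V^{\ot n},V_a}\bigr)
=\theta_i^{\,n-1}\ptr\bigl((c_{V_a,V}\,c_{V,V_a})^n\bigr).
\]
Decompose $V^{\ot n}\cong\bigoplus_k\Hom(V_k,V^{\ot n})\ot V_k$. By naturality of
$c$, the left side is $\theta_i^{-1}\sum_kt_n(i,k)S_{ka}$. By \eqref{e:twist},
$c_{V_a,V}\,c_{V,V_a}$ acts on the copies of $V_k$ in $V\ot V_a$ by
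$\theta_k/(\theta_i\theta_a)$. So the right side is
$\theta_i^{-1}\theta_a^{-n}\sum_kN_{ia}^kd_k\theta_k^n$.
\end{proof}

Since $S$ is invertible, \eqref{e:trace} determines the numbers $t_n(i,k)$. We
need only two cases, in which the solution can be seen at once.

\begin{cor}\label{c:values}
\leavevmode
\begin{enumerate}
\item[(a)] $t_N(i,k)=d_i\,\delta_{k0}$.
\item[(b)] Let $n\ge1$. Suppose that some $\sigma\in\Gal(\overline\BQ/\BQ)$ fixes
every entry of $S$ and satisfies $\sigma(\zeta_N)=\zeta_N^n$. Then
$t_n(i,k)=\theta_i^{\,n}\,\delta_{ik}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $n=N$ the right side of \eqref{e:trace} is $d_id_a=d_iS_{0a}$, which gives
(a). For $n=1$ the formula reads
\[
\theta_iS_{ia}=\theta_a^{-1}\sum_kN_{ia}^kd_k\theta_k.
\]
Applying $\sigma$, which fixes $d_k=S_{0k}$, shows that for $n$ as in (b) the
right side of \eqref{e:trace} is $\theta_i^{\,n}S_{ia}$. This gives (b).
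\end{proof}

\section{Rank-Finiteness and the Cauchy Theorem}\label{s:main}

This section proves the following result of \cite{BNRW}.

\begin{theorem}[Rank-Finiteness]\label{t:main}
For every $r\ge1$, the modular categories over $\BC$ of rank $r$ fall into
finitely many ribbon equivalence classes.
\end{theorem}

Facts (A) and (B) are proved in Section \ref{ss:primes}. Fact (C) and the theorem
are proved in Section \ref{ss:proof}. In both, $\CC$ is a modular category of rank
$r$ and $N=\ord(T)$.

\subsection{The Prime Divisors of the Global Dimension}\label{ss:primes}

\begin{lemma}\label{l:field}
Every $d_i$ lies in $\BZ[\zeta_N]$.
\end{lemma}

\begin{proof}
By Corollary \ref{c:values}(a) and Lemma \ref{l:roots}, $d_i=t_N(i,0)$ is a sum of
$N$-th roots of unity.
\end{proof}

\begin{prop}\label{p:cauchy}
Let $\fp$ be a maximal ideal in the ring of integers of a number field containing
$\zeta_N$. If $N\notin\fp$, then $D^2\notin\fp$.
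\end{prop}

\begin{proof}
Let $\BF$ be the residue field of $\fp$ and $p$ its characteristic. Since
$p\nmid N$, there is a power $n>1$ of $p$ with $n\equiv1\pmod N$. Corollary
\ref{c:values}(b), with $\sigma=\id$, gives $t_n(i,0)=\delta_{i0}$.

Let $h_i=\dim\Hom(\one,V_i^{\ot n})$, the coefficient of $x_0$ in $x_i^n$. By Lemma
\ref{l:roots}, $\delta_{i0}$ is a sum of $h_i$ roots of unity of $p$-power order.
Each of these is congruent to $1$ modulo a prime of $\BZ[\zeta_n]$ above $p$. Hence
$h_i\equiv\delta_{i0}\pmod p$.

Put $R=\sum_id_ix_i$. From $N_{ji}^k=N_{j^*k}^i$ we get $x_jR=d_jR$, and so
$R^2=D^2R$. The ring $K_0(\CC)\ot\BF$ is commutative of characteristic $p$, so in
it
\[
D^{2(n-1)}R=R^n=\sum_id_i^{\,n}x_i^n.
\]
Comparing coefficients of $x_0$ gives $D^{2(n-1)}=\sum_id_i^{\,n}h_i=1$ in $\BF$.
As $n>1$, it follows that $D^2\notin\fp$.
\end{proof}

\subsection{Proof of Rank-Finiteness}\label{ss:proof}

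We first bound the order of $T$.

\begin{prop}\label{p:order}
$N$ divides $M_r:=2\,(4^{r!}-1)(9^{r!}-1)$.
\end{prop}

\begin{proof}
Write $N=2^eN'$ with $N'$ odd. Choose a positive integer $m$ with
$m\equiv2\pmod{N'}$ and $m\equiv3\pmod{2^e}$. Then $m$ is prime to $N$, so there is
$\tau\in\Gal(\overline\BQ/\BQ)$ with $\tau(\zeta_N)=\zeta_N^m$. Composition with
$\tau$ permutes the $r$ homomorphisms $\phi_a$. Thus $\sigma=\tau^{r!}$ fixes each
of them, and so fixes every $S_{ia}=\phi_0(x_a)\phi_a(x_i)$. With $n=m^{r!}$,
Corollary \ref{c:values}(b) gives $t_n(i,i)=\theta_i^{\,n}$.

Let $\omega$ be an $n$-th root of $\theta_i$. By Lemma \ref{l:roots},
$\theta_i^{\,n}=\omega y$ for some $y\in\BZ[\zeta_n]$. Taking $n$-th powers and
using $(n,N)=1$, we obtain
\[
\theta_i^{\,n^2-1}=y^n\in\BQ(\zeta_N)\cap\BQ(\zeta_n)=\BQ.
\]
So $\theta_i^{\,n^2-1}=\pm1$ for every $i$, whence $N\mid2(m^{2\cdot r!}-1)$. By
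the choice of $m$, this says that $N'\mid4^{r!}-1$ and $2^e\mid2(9^{r!}-1)$.
\end{proof}

The rest of the argument is that of \cite{BNRW}, and uses the same two general
theorems. Given a finite set $\mcS$ of primes of a number field $\BK$, an
\textbf{$\mcS$-unit} is an element of $\BK^\times$ whose valuation is zero at every
prime outside $\mcS$.

\begin{theorem}[Evertse \cite{Ev}]\label{t:evertse}
For fixed $\BK$, $\mcS$ and $r$, the equation $u_0+\dots+u_{r-1}=1$ has only
finitely many solutions in $\mcS$-units such that no nonempty subsum of the left
side vanishes.
\end{theorem}

\begin{theorem}[Ocneanu Rigidity {\cite[Thms.~2.28, 2.31, Rem.~2.33]{ENO}}]
\label{t:ocneanu}
The braided fusion categories over $\BC$ with given fusion rules fall into finitely
many braided equivalence classes.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\BK=\BQ(\zeta_{M_r})$ and let $\mcS$ be the set of primes of $\BK$ dividing
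$M_r$. Both depend only on $r$. By Lemma \ref{l:field} and Propositions
\ref{p:cauchy} and \ref{p:order}, the $d_a$ lie in $\BK$ and $D^2$ is an
$\mcS$-unit. By \eqref{e:codegree}, $f_a$ and $d_a^2$ are algebraic integers of
$\BK$ with product $D^2$. So each $f_a$ is an $\mcS$-unit, and
\begin{equation}\label{e:unit}
\frac1{f_0}+\dots+\frac1{f_{r-1}}=1.
\end{equation}
The terms are positive, so no subsum vanishes. By Theorem \ref{t:evertse}, there is
a constant $B_r$, depending only on $r$, with $f_a\le B_r$ for all $a$.

Take $a$ with $\phi_a=\FPdim$. Then for all $i,j,k$,
\[
N_{ij}^k\le\FPdim(x_i)\FPdim(x_j)\le\sum_l\FPdim(x_l)^2=f_a\le B_r.
\]
Hence only finitely many fusion rules occur. By Theorem \ref{t:ocneanu}, only
finitely many braided fusion categories, up to equivalence, underlie modular
categories of rank $r$. Finally, the twist is determined by the scalars $\theta_i$,
and these are $M_r$-th roots of unity by Proposition \ref{p:order}. So each of these
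braided categories carries finitely many modular structures.
\end{proof}

\subsection{Extension to Spherical Fusion Categories}

Proposition \ref{p:cauchy} also shortens the proof of the second main result of
\cite{BNRW}, which was not needed above in its full form. The remaining steps are
the same citations as in that paper.

\begin{cor}[Cauchy Theorem]
Let $\mathcal A$ be a spherical fusion category with Frobenius--Schur exponent $N$.
A prime ideal of $\BZ[\zeta_N]$ contains the global dimension $\dim\mathcal A$ if
and only if it contains $N$.
\end{cor}

\begin{proof}
The Drinfeld center of $\mathcal A$ is modular, with $D^2=(\dim\mathcal A)^2$
\cite{Mu}. Its $T$-matrix has order $N$, and $\dim\mathcal A\in\BZ[\zeta_N]$
\cite{NS1}. Proposition \ref{p:cauchy} gives one implication. The other follows
from Etingof's theorem that $\ord(T)$ divides $D^6$ in any modular category
\cite{Et}.
\end{proof}

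\section{Asymptotics and Future Directions}\label{s:future}

The constant $M_r$ was chosen to keep the proof short, and it is much larger than
the bound for $\ord(T)$ in \cite{BNRW}. The constant $B_r$ is not explicit, here or
in \cite{BNRW}: Theorem \ref{t:evertse} rests on the subspace theorem, which limits
the number of solutions of \eqref{e:unit} but gives no computable bound on their
size.

When all the $f_a$ are rational, \eqref{e:unit} is Landau's equation, and Theorem
\ref{t:evertse} can be replaced by an elementary induction. Our proof uses only the
integrality of the traces $t_n(i,k)$, but Lemma \ref{l:roots} also gives
$|t_n(i,k)|\le\dim\Hom(V_k,V_i^{\ot n})$. This suggests the following form of a
question raised in \cite{BNRW}.

\begin{question}
Can these inequalities be combined with Landau's induction to bound the
Frobenius--Perron dimension of a modular category explicitly in terms of its rank?
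\end{question}

\end{document}
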